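\documentclass[onecolumn,aps,prx]{revtex4-2}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Comment on the intrinsic irreducibility of random networks:\\
Approximate block diagonalization is also impossible}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Panahi {\it et al}.\ [arXiv:2108.07893] observed numerically that simultaneous block diagonalization (SBD) barely simplifies the synchronization stability problem of random networks. Zhang [arXiv:2110.15493] replied that these networks are intrinsically irreducible. Both statements concern exact decoupling, and they leave open whether discarding a few weak couplings would produce small blocks. Here we prove that it would not. Take any two network layers in which no node concentrates its spectral weight in a narrow window, and match their nodes at random. We show that their distance from every reducible pair of matrices is bounded below independently of the network size. For random regular layers of any fixed degree at least three, and for extensive splittings of Erd\H{o}s--R\'enyi layers from large constant mean degree up to the dense regime, our bound has the optimal order: decoupling costs a fixed fraction of the error made by replacing the network with its mean field. We also obtain a size-independent bound for cluster synchronization that needs only the intercluster links to be random.
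\end{abstract}

\maketitle

Panahi {\it et al}.\ \cite{panahi} computed the finest SBD for random two-layer networks and for random networks with a prescribed equitable partition. They typically found a single block transverse to the synchronization manifold. In a Comment, Zhang \cite{zhang} pointed out that SBD is optimal among exact decouplings, so the large block must be a property of the networks. He argued, without a proof, that most random networks should behave this way, and he recommended structured networks as benchmarks.

Some background shows what this exchange leaves open. For complete synchronization in two layers with Laplacians $L_1,L_2$ on $n$ nodes, the variational equation is
\begin{equation}
\delta\dot{\mathbf{x}}=\bigl[I\otimes DF-L_1\otimes DH_1-L_2\otimes DH_2\bigr]\delta\mathbf{x}.
\end{equation}
One layer alone can be diagonalized \cite{msf}. With two, one looks for common invariant subspaces of $L_1$ and $L_2$ in the transverse space $\T=\one^\perp\subset\mathbb{C}^n$, where $\one$ is the all-ones vector \cite{irving}. For cluster synchronization, the relevant matrices are the adjacency matrix and the cluster indicators \cite{pecora,zm}. The method extends to block triangular forms \cite{brady} and to error-controlled SBD, which tolerates small off-diagonal blocks and finds them from matrices that nearly commute with the data \cite{mm}.

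Exact irreducibility says little about this last variant, since irreducible pairs lie arbitrarily close to diagonal ones. The related rigorous results on random graphs do not address it either. They give simple spectrum \cite{luhvu,clnw}, with eigenvalue gaps that vanish as $n$ grows, or controllability \cite{ot}. Matrices far from reducible ones have been known since the work of von Neumann \cite{vn} and of Herrero and Szarek \cite{hs}, but their volume arguments use continuous ensembles with order $n^2$ parameters. The closest results concern quantum expanders. These bound commutators from below for Haar unitaries \cite{hastings,pisier}, for at least $(\log n)^{12}$ independent matrices with independent entries \cite{ly}, and for random permutation matrices \cite{bc,cgtv}. The last result constrains matrices that nearly commute with each permutation. SBD only requires commutation with the Laplacians, which are built from sums of permutations, and that is a much weaker requirement. We know of no earlier size-independent bound for two sparse Laplacians.

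Our bounds use one property of a layer. For a real symmetric matrix $A$ and an interval $W$, let $\mu_x(W)=[1_W(A)]_{xx}$ be the weight of node $x$ on the eigenvectors with eigenvalue in $W$. Call $x$ \emph{$(w,\eta)$-resonant} if $\mu_x(W)>\eta$ for some interval $W$ of length $w$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $|\cdot|$ for the operator, Frobenius and Euclidean norms. Throughout, $\Pi$ is the matrix of a uniformly random permutation $\pi$, and ``with high probability'' refers to $n\to\infty$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eta_0>0$ with the following property. Let $A_1$ and $A_2'$ be any real symmetric $n\times n$ matrices, each with at most $b$ nodes that are $(w,\eta_0)$-resonant, and let $A_2=\Pi A_2'\Pi^T$. With probability $1-O(n^{-2})$, where the implied constant is absolute, the following hold.

(a) Every complex matrix $X$ with $\tr X=0$, $X^T\one=0$ and $\|X\|_F^2\ge2^9b\|X\|^2$ satisfies
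\begin{equation}
\max_k\|[A_k,X]\|_F\ge2^{-9}w\|X\|_F .
\end{equation}

(b) Suppose $A_1\one=A_2\one=0$. Let $\Delta_1,\Delta_2$ be any linear maps of $\T$ such that $A_1+\Delta_1$ and $A_2+\Delta_2$ share an invariant subspace whose dimension and codimension in $\T$ are at least $r\ge\max(1,2^{10}b)$. Then
\begin{equation}
\max_k\|\Delta_k\|_F\ge2^{-10}w\sqrt r,\qquad \max_k\|\Delta_k\|\ge2^{-10}w .
\end{equation}
\end{theorem}

No sparsity, density or norm bound is assumed. Since part (b) is about invariant subspaces, it covers block diagonal and block triangular forms in any basis, real or complex, orthogonal or not. The discarded couplings $\Delta_k$ are measured in the node coordinates. When $b=0$, taking $\Delta_k=0$ shows in particular that the finest SBD has exactly two blocks, of sizes $1$ and $n-1$. For the standard ensembles we obtain the following.

\begin{theorem}\label{thm:random}
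Let $L_1,L_2$ be the Laplacians of two independent random graphs, and let $\Delta_1,\Delta_2$ range over all linear maps of $\T$.

(a) Suppose the graphs are uniformly random regular graphs of fixed degrees $d_1,d_2\ge3$. With high probability, whenever the $L_k+\Delta_k$ share a nonzero proper invariant subspace of $\T$, we have $\max_k\|\Delta_k\|/\sqrt{d_k}\ge c$. Here $c>0$ is absolute.

(b) For every $\delta\in(0,1)$ there are $d_0,c>0$ such that the following holds for Erd\H{o}s--R\'enyi graphs $G(n,p_k)$ with $d_k:=np_k(1-p_k)\ge d_0$. With high probability, whenever the $L_k+\Delta_k$ are simultaneously block triangular on $\T$ with all diagonal blocks of size at most $(1-\delta)(n-1)$, we have $\max_k\|\Delta_k\|_F/\sqrt{nd_k}\ge c$.
\end{theorem}

Both bounds have the optimal order. Replacing $L_k$ by its mean, which is scalar on $\T$, decouples the equation completely. In case (a) this costs $2\sqrt{d_k-1}+o(1)$ in operator norm \cite{friedman}. In case (b) it costs $\E\|L_k-\E L_k\|_F^2=2(n-1)d_k$. Thus shrinking the largest block by one percent is, up to a constant factor, as expensive as ignoring the network.

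For cluster synchronization we use the model of Ref.~\cite{panahi} with fixed degrees. There are $K\ge2$ clusters $V_i$, with sizes $n_i$ and diagonal indicator matrices $E_i$. Each node of $V_i$ has $d_{ij}$ neighbors in $V_j$, where $n_id_{ij}=n_jd_{ji}$, and the quotient network is connected. The intercluster blocks $A_{ij}$, $i<j$, of the adjacency matrix $A$ are independent uniformly random biregular graphs. We allow the intracluster blocks $A_{ii}$ to be arbitrary regular graphs. The transverse space now consists of the vectors that sum to zero on every cluster.

\begin{theorem}\label{thm:cluster}
For fixed $(d_{ij})$ there is $\eta_1>0$ such that for every $w>0$ there is $c>0$ with the following property. If no $A_{ii}$ has a $(w,\eta_1)$-resonant node, then with high probability
\begin{equation}
\|[A,X]\|_F+\sum_i\|[E_i,X]\|_F\ge c\|X\|_F
\end{equation}
for every traceless linear map $X$ of the transverse space. Consequently, the transverse block cannot be split unless one of $A,E_1,\dots,E_K$ is changed by at least $c/(2K+2)$ in operator norm. For small $w$, the hypothesis holds for large rings and, with high probability, for random regular graphs with $d_{ii}\ge3$.
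\end{theorem}

The idea of the proofs is simple. A matrix that nearly commutes with a layer is nearly block diagonal with respect to the spectral windows of that layer. We show that a random permutation makes the block diagonal matrices of two layers almost orthogonal, apart from trivial directions. The main task is to do this without losing a factor of $\log n$.

Several tools are borrowed. Lemma~\ref{lem:graph} is a vector-valued version, with an extra small factor, of the graph-sum bound of Mingo and Speicher \cite{ms}. Lemma~\ref{lem:perm} uses an Ihara--Bass argument in the manner of Refs.~\cite{bbk,bc}, a path count in the tradition of Ref.~\cite{bs}, and the graph of colored components from Ref.~\cite{acdgm}. Lemma~\ref{lem:two} uses decoupling by a random subset \cite{bt}; Pisier applied decoupling to quantum expanders in Ref.~\cite{pisier}.

Call a finite family $(P_a)$ of real positive semidefinite matrices a \emph{resolution} if $\sum_aP_a\le I$. Call it an \emph{$\eta$-resolution}, where $0<\eta\le1$, if in addition all diagonal entries of all $P_a$ are at most $\eta$. Both properties pass to principal submatrices. Since $P_a^2\le P_a$ and $|(P_a\xi)_x|^2\le(P_a)_{xx}\langle\xi,P_a\xi\rangle$, they imply, respectively,
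\begin{equation}\label{eq:res}
\sum_a|P_a\xi|^2\le|\xi|^2,\qquad \sum_a|(P_a\xi)_x|^2\le\eta|\xi|^2\quad\text{for each }x .
\end{equation}
For $H\ge0$, let $\Ell(H)=\{H^{1/2}\xi:|\xi|\le1\}$, with $\xi$ complex. By polar decomposition, a real linear map $R$ sends $\Ell(H)$ into $\Ell(RHR^T)$. We put $J=\one\one^T$ and $\bar\Pi=\Pi-J/n$. The letter $C$ denotes absolute constants that may change from line to line.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a loopless multigraph with $k$ vertices, $e$ edges and $q$ components, in which all degrees are even. Let $(P_a)$ be an $\eta$-resolution on $\mathbb{C}^n$. For each assignment $\mathbf a$ of an index to every edge, set
\[
T_\Gamma(\mathbf a)=\sum_{x}\ \prod_{\text{edges }uv}(P_{a_{uv}})_{x(u)x(v)},
\]
where $x$ runs over injective labelings of the vertices by $1,\dots,n$. Then $\bigl(\sum_{\mathbf a}T_\Gamma(\mathbf a)^2\bigr)^{1/2}\le2^kn^q\eta^{(e-k+q)/2}$.
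\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be independent phases $e^{i\phi}$ with density $(1+\cos\phi)/2\pi$. Then $\E z_x=1/2$ and $\E z_x^j=0$ for $j\ge2$, so $2^k\,\E\prod_uz_{x(u)}$ is the indicator that $x$ is injective. It therefore suffices to prove the bound, without $2^k$, for the sum over all labelings with fixed unimodular weights $\prod_uz_{x(u)}$. This sum factors over components, so we may take $q=1$.

Follow an Euler circuit and fix the label of its starting vertex. Call a vertex active at time $t$ if it is visited both at a time $\le t$ and at a time $\ge t$. Let $F_t$ be the product of the first $t$ edge factors, summed with their weights over the labels of the visited vertices that are no longer active. It is an array indexed by the first $t$ edge indices and the labels of the active vertices, and $F_0$ has Euclidean norm one.

Consider a step from $u$ to $u'\ne u$, with labels $x,x'$ and new edge index $a$. Freeze all other indices. If $u$ is never visited again, then $F_{t+1}=(P_a\xi)_{x'}$, where $\xi$ has entries $\xi_x=z_xF_t$. Otherwise freeze $x$ too, and the same formula holds with $\xi=F_t\,e_x$. If $u'$ is new, $\xi$ does not depend on $x'$, and the first inequality in \eqref{eq:res} shows that the norm does not grow. If $u'$ was visited before, freeze $x'$ too. The second inequality then shows that the norm is multiplied by at most $\sqrt\eta$. The latter case occurs $e-k+1$ times. Summing over the starting label gives the factor $n$.
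\end{proof}

\begin{lemma}\label{lem:perm}
Let $(P_a),(Q_b)$ be $\eta$-resolutions on $\mathbb{C}^n$, and let $(P_a'),(Q_b')$ be resolutions on $\mathbb{C}^N$ with $N\le2n$. Put $H=\sum_aP_a\otimes P_a'$, $G=\sum_bQ_b\otimes Q_b'$ and
\[
Z=\max_{u\in\Ell(H),\,v\in\Ell(G)}|\langle u,(\bar\Pi\otimes I)v\rangle| .
\]
If $n\ge n_0(\eta)$, then $(\E Z^t)^{1/t}\le C\eta^{1/4}$ for $1\le t\le4\ln n$.
\end{lemma}

\begin{proof}
\emph{Step 1: random signs.} Note that $Z$ is a seminorm of $\bar\Pi$. Let $T$ be the matrix of a uniformly random product of $\lfloor n/2\rfloor$ disjoint transpositions. Then $I-\E T=\gamma(I-J/n)$, with $\gamma=n/(n-1)$ for even $n$ and $\gamma=1$ for odd $n$. By convexity it suffices to bound the seminorm of $\Pi(I-T)$ for fixed $T$.

Multiplying $\Pi$ on the right by a random subset of the transpositions of $T$ preserves its law. Hence $\Pi(I-T)$ has the law of $\Pi(I-T)(D'+D'')$. Here the diagonal matrix $D'$ carries an independent sign on the first index of each transposition and is zero elsewhere, and $D''$ carries the same signs on the second indices. Let $\Sigma$ be a uniformly random signed permutation matrix. Each of the four terms in the product is distributed as a conditional expectation of $\Sigma$. At the cost of a factor $4$, we may therefore replace $\bar\Pi$ by $\Sigma$.

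\emph{Step 2: removing the diagonals.} Put $\tilde G=\sum_b\Sigma Q_b\Sigma^T\otimes Q'_b$. We have $0\le H,\tilde G\le I$, and we must bound $|\langle u,v\rangle|$ for $u\in\Ell(H)$ and $v\in\Ell(\tilde G)$. Obtain $H_0$ and $G_0$ from $H$ and $\tilde G$ by deleting the diagonals of all $P_a$ and $Q_b$. Then $H_0\ge H-\eta I$ and $G_0\ge\tilde G-\eta I$. Let $\rho$ be the spectral radius of $H_0G_0$, and set $1/\alpha=2\sqrt\eta+\sqrt\rho$ and $\theta=1-\alpha\eta\ge1/2$. For $0\le\beta\le\alpha$ define
\[
M(\beta)=(I+\beta H_0)^{-1}+(I+\beta G_0)^{-1}-I .
\]
Suppose $M(\beta)z=0$. The vectors $z_1=(I+\beta G_0)^{-1}z$ and $z_2=(I+\beta H_0)^{-1}z$ then sum to $z$, so $z_2=\beta G_0z_1$ and $z_1=\beta H_0z_2$. As $\beta^2\rho<1$, this forces $z=0$. Since $M(0)=I$, continuity gives $M(\alpha)>0$, and hence
\[
|z|^2\le\langle z,(\theta I+\alpha H)^{-1}z\rangle+\langle z,(\theta I+\alpha\tilde G)^{-1}z\rangle\quad\text{for all }z.
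\]
Take $z=u+v$. For every vector $y$, Cauchy--Schwarz gives $|\langle y,z\rangle|^2\le\langle y,(\theta I+\alpha H)y\rangle\,(|v|^2/\theta+1/\alpha)$. So the first term is at most $|v|^2/\theta+1/\alpha$, and likewise the second is at most $|u|^2/\theta+1/\alpha$. Expanding $|u+v|^2$ and adjusting the phase of $u$, we get
\begin{equation}\label{eq:ihara}
|\langle u,v\rangle|\le\theta^{-1}-1+\alpha^{-1}\le3\sqrt\eta+\sqrt\rho .
\end{equation}
It remains to show that $\E\rho^{2\ell}\le(C\eta)^\ell$ for $\ell=\lceil\ln n\rceil$.

\emph{Step 3: the weight of a pattern.} We have $\rho^{2\ell}\le\tr[(H_0G_0)^\ell(G_0H_0)^\ell]$. Expand the expectation of this trace over the $2\ell$ indices $\mathbf a$ and the $2\ell$ indices $\mathbf b$. It equals $\sum_{\mathbf a,\mathbf b}\tau(\mathbf a,\mathbf b)\tau'(\mathbf a,\mathbf b)$, where $\tau$ is the expected trace over $\mathbb{C}^n$ and $\tau'$ is the trace over $\mathbb{C}^N$. Iterating the first inequality in \eqref{eq:res} from each basis vector shows that the array $\tau'$ has Euclidean norm at most $N$. Thus $\E\rho^{2\ell}\le N|\tau|$.

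Write $\tau$ as a sum over closed walks $x_0,x_1,\dots,x_{4\ell}=x_0$. The \emph{pattern} of a walk is the partition of its $4\ell$ positions into classes of equal labels. Position $0$ lies between two $P$-steps, and position $2\ell$ lies between two $Q$-steps. Every other position lies between one step of each kind and carries one random sign. So a pattern contributes only if each class contains an even number of these other positions. Also, consecutive positions must lie in different classes, because the diagonals were deleted. In particular, there are $k\le2\ell+1$ classes.

The $P$-steps and the $Q$-steps form loopless multigraphs $\Gamma_P$ and $\Gamma_Q$ on the $k$ classes, each with $2\ell$ edges and even degrees. Averaging over the permutation, the pattern contributes
\[
\frac{T_{\Gamma_P}(\mathbf a)\,T_{\Gamma_Q}(\mathbf b)}{n(n-1)\cdots(n-k+1)}
\]
to $\tau$, where the second factor is formed from $(Q_b)$. Let $\mathcal B$ be the bipartite multigraph whose vertices are the $q_P$ components of $\Gamma_P$ and the $q_Q$ components of $\Gamma_Q$. Each class is an edge of $\mathcal B$, joining the two components that contain it. This graph is connected, so $s=k-q_P-q_Q+1$ satisfies $0\le s\le2\ell$. By Lemma~\ref{lem:graph}, the contribution of the pattern has Euclidean norm at most
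\begin{equation}\label{eq:weight}
(n/2)^{-k}\,4^k\,n^{k+1-s}\,\eta^{(4\ell-k+1-s)/2}\le8^{2\ell+1}n\,\eta^\ell\,(n\sqrt\eta)^{-s}.
\end{equation}

\emph{Step 4: the number of patterns.} A leaf of $\mathcal B$ is an isolated vertex of $\Gamma_P$ or $\Gamma_Q$, which can only be the class $\{2\ell\}$ or $\{0\}$, respectively. So there are at most two leaves. Since $\sum(\deg-2)=2s-2$, all degrees are at most $2s+2$, and at most $2s$ vertices have degree three or more. Root $\mathcal B$ at the component of $\Gamma_Q$ containing position $0$. The root and the vertices of degree other than two number at most $2s+3$, and they cut $\mathcal B$ into at most $3s+2$ paths. Listing the endpoints and length of each path shows that the number of possible rooted graphs is at most
\[
\bigl[(2s+3)^2(2\ell+1)+1\bigr]^{3s+2}\le(8\ell)^{9s+6}.
\]
The classes of positions $0,1,\dots,2\ell$ form a walk of $2\ell+1$ edges from the root, and so do those of positions $4\ell,4\ell-1,\dots,2\ell$. These two walks determine the pattern, and there are at most $(2s+2)^{4\ell+2}$ choices for them.

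For $n\ge n_0(\eta)$ we have $(8\ell)^9/(n\sqrt\eta)\le e^{-\ell/2}$. Combining the count with \eqref{eq:weight} gives
\[
\E\rho^{2\ell}\le Nn\,8^{2\ell+1}(8\ell)^6\eta^\ell\Bigl[\sum_{s\ge0}(2s+2)^6e^{-s/2}\Bigr]^\ell\le(C\eta)^\ell,
\]
because $Nn\le2e^{2\ell}$. Together with \eqref{eq:ihara}, this proves the lemma.
\end{proof}

Next we let the same permutation act on both indices of a matrix. Identify $n\times n$ matrices with $\mathbb{C}^n\otimes\mathbb{C}^n$, so that $\Phi_P=\sum_aP_a\otimes P_a$ is the map $X\mapsto\sum_aP_aXP_a$ and $0\le\Phi_P\le I$.

\begin{lemma}\label{lem:two}
Let $(P_a),(Q_b)$ be $\eta$-resolutions on $\mathbb{C}^n$, with $n\ge n_0(\eta)$. With probability at least $1-2n^{-2}$, all $X\in\Ell(\Phi_P)$ and $Y\in\Ell(\Phi_Q)$ satisfy
\[
|\langle X,\Pi Y\Pi^T\rangle|\le C\eta^{1/4}+\frac{|\tr Y|+4|Y^T\one|}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
We split $\sum_{i,j}\bar X_{\pi(i)\pi(j)}Y_{ij}$ into the terms with $i=j$ and those with $i\ne j$.

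The diagonal of $X$ lies in $\Ell(D_P)$, where $D_P$ is the principal submatrix of $\Phi_P$ with entries $\sum_a(P_a)_{xy}^2$. Its diagonal entries are at most $\eta$, so $D_P$ alone is an $\eta$-resolution. The same holds for $Y$. The terms with $i=j$ therefore sum to at most $Z_0+|\tr X||\tr Y|/n$ in modulus, where $Z_0$ is as in Lemma~\ref{lem:perm} with $N=1$. Also $|\tr X|\le\sqrt n$.

Let $S$ be a uniformly random set of $m=\lfloor n/2\rfloor$ nodes. For $i\ne j$, the probability that $i\in S$ and $j\notin S$ is a constant at least $1/4$. The terms with $i\neq j$ thus sum to at most
\[
4\,\E_S\Bigl|\sum_{i\in S,\,j\notin S}\bar X_{\pi(i)\pi(j)}Y_{ij}\Bigr|
\]
in modulus. Fix $S$ and condition on $\pi$ outside $S$. Then $\pi$ is a uniformly random bijection from $S$ to the known set $\pi(S)$. The submatrices of $X$ and $Y$ in the sum lie in ellipsoids of the form in Lemma~\ref{lem:perm}, built from principal submatrices of the $P_a$ and $Q_b$, with sizes $m$ and $N=n-m$. So the centered part of the bijection contributes at most a variable $Z_S$ that does not depend on $X,Y$ and obeys the moment bound of that lemma. The mean part contributes at most
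\[
m^{-1}|X^T\one_{\pi(S)}|\,|Y^T\one_S|\le m^{-1/2}|Y^T\one_S| .
\]
The indicator $\one_S$ has mean $(m/n)\one$ and covariance at most $I$. The average of the last bound over $S$ is therefore at most $n^{-1/2}|Y^T\one|+m^{-1/2}$, and $m^{-1/2}\le\eta^{1/4}$ for large $n$. Finally take $t=2\ln n\le4\ln m$. By the Minkowski and Markov inequalities, each of $Z_0$ and $\E_SZ_S$ exceeds $C\eta^{1/4}$ with probability at most $n^{-2}$.
\end{proof}

To pass from commutators to resolutions, fix an integer $m\geq1$. For each shift $\sigma\in\{0,\dots,m-1\}$, cut the real line into half-open windows at the points $(j+\sigma/m)w$, $j\in\mathbb Z$. Let $\Phi^\sigma$ be the map $\Phi_P$ formed from the spectral projections of $A$ onto these windows. It is an orthogonal projection. Two eigenvalues $\lambda,\lambda'$ are separated by at most a fraction $|\lambda-\lambda'|/w+1/m$ of the shifts. Write $X$ in an eigenbasis of $A$, average over $\sigma$ and apply Cauchy--Schwarz. If $\|X\|_F\le1$, we find a shift for which
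\begin{equation}\label{eq:pinch}
\|X-\Phi^\sigma X\|_F^2\le\|[A,X]\|_F/w+1/m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta_0$ so that $C\eta_0^{1/4}\le1/8$ in Lemma~\ref{lem:two}, and take $m=2^9$. Let $D$ be the coordinate projection onto the nonresonant nodes of $A_1$. For each shift, the matrices $P_W=D1_W(A_1)D$ form an $\eta_0$-resolution. Define $Q_W$ from $A_2'$ in the same way. With probability $1-O(n^{-2})$, the conclusion of Lemma~\ref{lem:two} holds for all $m^2$ pairs of shifts.

(a) Suppose $X$ is a counterexample with $\|X\|_F=1$. Choose $\sigma$ by \eqref{eq:pinch} and set $X'=D(\Phi^\sigma X)D\in\Ell(\Phi_P)$. Since $\|X-DXD\|_F^2\le2b\|X\|^2\le2^{-8}$, we have
\[
\|X-X'\|_F<2^{-4}+(2^{-9}+2^{-9})^{1/2}=1/8 .
\]
Similarly, $Y=\Pi^TX\Pi$ is at distance less than $1/8$ from some $Y'\in\Ell(\Phi_Q)$. Because $\tr Y=0$ and $Y^T\one=0$, both $|\tr Y'|$ and $|Y'^T\one|$ are less than $\sqrt n/8$. Lemma~\ref{lem:two} now gives the contradiction
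\[
1=\langle X,\Pi Y\Pi^T\rangle<|\langle X',\Pi Y'\Pi^T\rangle|+\tfrac28\le\tfrac18+\tfrac58+\tfrac28 .
\]

(b) Let $P$ be the orthogonal projection onto the invariant subspace. We may assume that $r$ is the smaller of its dimension and codimension. Put $X=P-\frac{\tr P}{n-1}(I-J/n)$. Then $\|X\|\le1$ and $\|X\|_F^2=r(n-1-r)/(n-1)\ge r/2$, so (a) applies. By symmetry of $A_k$ and invariance of the subspace,
\[
\|[A_k,X]\|_F=\sqrt2\,\|(I-P)A_kP\|_F=\sqrt2\,\|(I-P)\Delta_kP\|_F .
\]
This gives the first bound. The second follows because $(I-P)\Delta_kP$ has rank at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Randomly relabeling the second layer does not change the joint law. We may therefore condition on the two graphs and apply Theorem~\ref{thm:main}(b), once we have counted resonant nodes.

(a) We show that $L/\sqrt d$ has no $(w,\eta_0)$-resonant node when $w$ is a small absolute constant. It suffices to consider windows of length $w\sqrt d$ for the adjacency matrix $A$. The spectral measure $\nu$ of the infinite $d$-regular tree has density at most $C/\sqrt d$ for $d\ge3$ \cite{mckay}. Take finitely many intervals $W$ of length $2w\sqrt d$ such that each window in $[-d,d]$ lies in one of them. For each, choose a polynomial $f\ge1_W$ on $[-d,d]$ with $\int f^2d\nu\le Cw$.

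Let $f_j$ be the entry of $f$, evaluated on the tree, between two vertices at distance $j$. Then $(d-1)^jf_j^2\le\int f^2d\nu$. Moreover $f(A)_{xx}=\sum_jN_jf_j$, where $N_j$ counts nonbacktracking walks of length $j$ from $x$ to itself. With high probability, no ball of a given fixed radius contains two cycles \cite{wormald}, and then $N_j\le2$ for $j\le\deg f$. Hence $\mu_x(W)\le f(A)_{xx}\le C\sqrt w$ for every $x$.

(b) A triangular form as in the statement has an invariant subspace of dimension and codimension at least $\delta(n-1)/2$. Let $A=(L-\E L)/\sqrt d$, which differs from $L/\sqrt d$ by a scalar on $\T$. It suffices to show that its fraction of resonant nodes is below any prescribed constant with high probability, for suitable $w$ and $d_0$. With $R(\zeta)=(A-\zeta)^{-1}$, define
\[
\psi_x=\iint\frac{w^2\,d\mu_x(\lambda)\,d\mu_x(\lambda')}{w^2+(\lambda-\lambda')^2}
=w\int_0^\infty e^{-wt}|(e^{itA})_{xx}|^2dt
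=\int w\operatorname{Im}R_{xx}(\lambda+iw)\,d\mu_x(\lambda).
\]
A resonant node has $\psi_x\ge\eta_0^2/2$. Adding or removing a link changes $A$ by $2/\sqrt d$ in trace norm. It thus changes $\sum_x\psi_x$ by at most $4/(w\sqrt d)$, and $n^{-1}\tr R(\lambda+iw)$ by at most $2/(nw^2\sqrt d)$. By the Efron--Stein inequality, the variances of these two quantities are at most $8n/w^2$ and $2/(nw^4)$. So it suffices to prove that $\lim_{w\to0}\limsup_{d\to\infty}\E\psi_x=0$, where the upper limit is over all sequences $(n,p)$ with $d\to\infty$.

We use the usual self-consistent equation for random Laplacians \cite{hl}. Fix $\zeta=\lambda+iw$ with $|\lambda|\le\Lambda$ and $w\le1$. Let $\xi$ be the vector of centered link indicators at $x$, divided by $\sqrt d$. Then $A_{xx}=g:=\sum_y\xi_y$, and the rest of column $x$ is $-\xi$. The complementary minor is $A'+\operatorname{diag}\xi$, with $A'$ independent of $\xi$. Dropping $\operatorname{diag}\xi$ changes $R$ by at most $d^{-1/2}w^{-2}$ in norm. Given $A'$, the form $\xi^T(A'-\zeta)^{-1}\xi$ has mean $n^{-1}\tr(A'-\zeta)^{-1}$ and variance $O(d^{-1}w^{-2})$. By interlacing and the variance bound above, that mean is $m+o(1)$, where $m=\E n^{-1}\tr R=\E R_{xx}$ and errors are in $L^1$. The Schur complement formula gives
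\begin{equation}\label{eq:schur}
R_{xx}(\zeta)=(g-\zeta-m)^{-1}+o(1).
\end{equation}
By the central limit theorem, $g$ is asymptotically standard normal. Every limit point $m_*$ of $m$ thus satisfies $m_*=s(\zeta+m_*)$, where $s(z)=i\int_0^\infty e^{itz-t^2/2}dt$ is the Gaussian Stieltjes transform.

Since $|s|<2$, we have $|\zeta+m_*|\le\Lambda+3$. On that half-disk, $\operatorname{Im}s\ge c_\Lambda>0$, because $\operatorname{Im}s$ is the Poisson integral of a positive continuous function. So $\operatorname{Im}m_*\ge c_\Lambda$, and \eqref{eq:schur} yields $|R_{xx}(\zeta)|\le1/c_\Lambda+o(1)$. As $R_{xx}$ is $w^{-2}$-Lipschitz in $\lambda$, the same bound holds for the supremum over $|\lambda|\le\Lambda$. Finally, $\E\int\lambda^2d\mu_x\le2$, so $\limsup\E\psi_x\le w/c_\Lambda+2/\Lambda^2$. Let $w\to0$ and then $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
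Here $C$ may depend on $(d_{ij})$, and we write $\eta=\eta_1$. All $n_i$ are of order $n$. Let $I_i$ be the projection onto the vectors on $V_i$ that sum to zero. For each of $m=\lceil1/\eta\rceil$ shifts, the projections $P^i_W=I_i1_W(A_{ii})$ form an $\eta$-resolution. Only a bounded number of them are nonzero, so we may take union bounds over all of them.

Fix $i\ne j$ with $d_{ij}>0$, and generate $M=A_{ij}$ by a uniformly random matching of half-edges. The result is simple with probability bounded away from zero, and is then uniform \cite{wormald,janson}, so it suffices to work in this model. Thus $M=U_i^T\Pi U_j$, where $U_i$ copies the value at each node to its $d_{ij}$ half-edges and $U_i/\sqrt{d_{ij}}$ is an isometry. Put $B=MM^T-d_{ij}I$. We claim that, with high probability,
\begin{equation}\label{eq:two}
|\langle Y_iM,MY_j\rangle|\le C\eta^{1/4},\qquad \|P^i_WBP^i_W\|\le C\eta^{1/4},
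\end{equation}
for all traceless $Y_i\in\Ell(\Phi_{P^i})$ and $Y_j\in\Ell(\Phi_{P^j})$, and for all $W$.

The first inner product equals $\langle U_iY_iU_i^T,\Pi U_jY_jU_j^T\Pi^T\rangle$. Apply Lemma~\ref{lem:two} to the $\eta$-resolutions $U_iP^i_WU_i^T/d_{ij}$ and $U_jP^j_WU_j^T/d_{ji}$. Its last term vanishes, and the first bound follows.

For the second bound, let $\xi$ be a real unit vector in the range of $P_W^i$ and put $y=U_i\xi/\sqrt{d_{ij}}$. Then $y\in\Ell(U_iP_W^iU_i^T/d_{ij})$ and $y\perp\one$. Denote the half-edges at $v\in V_j$ by $(v,s)$, where $1\le s\le d_{ji}$. We have
\[
\langle\xi,B\xi\rangle=d_{ij}\sum_{s\ne t}\sum_{v\in V_j}y_{\pi(v,s)}\,y_{\pi(v,t)} .
\]
Fix $s\ne t$ and condition on $\pi$ outside the half-edges $(\cdot,t)$. By Lemma~\ref{lem:perm} with $N=1$, the inner sum is within $C\eta^{1/4}$ of its conditional mean $\langle y,\Pi f_s\rangle\langle y,\Pi f_t\rangle$, uniformly in $y$. Here $f_s$ is the normalized indicator of the half-edges $(\cdot,s)$. Now $\langle y,\Pi f_s\rangle=\langle y,\bar\Pi f_s\rangle$, and $f_sf_s^T$ is an $\eta$-resolution for large $n$. A second use of Lemma~\ref{lem:perm} bounds this factor by $C\eta^{1/4}$. This proves \eqref{eq:two}.

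The sum $\sum_i\|[E_i,X]\|_F^2$ is twice the squared norm of the intercluster blocks of $X$, and $\|A\|\le C$. It therefore suffices to bound $\varepsilon=\|[A,X]\|_F$ from below when $X=\bigoplus_iX_i$ and $\|X\|_F=1$. Set $\gamma=\varepsilon+\sqrt{\varepsilon/w}+\eta^{1/4}$; we may assume $\gamma\le1$. Apply \eqref{eq:pinch} in each cluster. This gives a traceless matrix $X'$ with $\|X-X'\|_F\le C\gamma$ and blocks $\alpha_iI_i+Y_i$, where $Y_i\in\Ell(\Phi_{P^i})$ is traceless and $|\alpha_i|\le C/\sqrt n$. For adjacent clusters, the $(i,j)$ block of $[X',A]$ satisfies
\begin{equation}\label{eq:block}
\|Y_iM-MY_j+(\alpha_i-\alpha_j)I_iM\|_F\le C\gamma .
\end{equation}
Since $Y_i=\sum_WP^i_WY_iP^i_W$, the second bound in \eqref{eq:two} gives
\[
\|Y_iM\|_F^2\ge d_{ij}\|Y_i\|_F^2-C\eta^{1/4},\qquad
|\langle Y_iM,I_iM\rangle|=|\tr(Y_i^*B)|\le C\eta^{1/4}\sqrt n .
\]
Pair the matrix in \eqref{eq:block} with $Y_iM$ and use these two estimates together with the first bound in \eqref{eq:two}. The result is $\|Y_i\|_F^2\le C\gamma$ for every $i$.

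Next, $\|I_iM\|_F^2\ge n_id_{ij}-d_{ij}d_{ji}$, so \eqref{eq:block} gives $\sqrt n|\alpha_i-\alpha_j|\le C\sqrt\gamma$. The quotient network is connected and $\sum_i(n_i-1)\alpha_i=0$, hence $\sqrt n|\alpha_i|\le C\sqrt\gamma$. Altogether $1=\|X\|_F\le C\sqrt\gamma$. For sufficiently small $\eta_1$, this forces $\varepsilon$ to exceed a positive constant depending only on $w$ and $(d_{ij})$.

The statement about perturbations follows as in Theorem~\ref{thm:main}(b). Random regular graphs were treated in the proof of Theorem~\ref{thm:random}(a). On a ring, every $\mu_x$ is the empirical distribution of the eigenvalues $2\cos(2\pi j/n_i)$, which gives mass $O(\sqrt w+1/n_i)$ to each window.
\end{proof}

These results have limits. We have not optimized the constants. Some hypothesis on resonance is needed, and $\eta_0$ must be less than $1/2$: two perfect matchings have spectral weights $1/2$ at every node and always reduce to blocks of size at most two. Theorem~\ref{thm:random}(b) excludes only extensive splittings. At bounded mean degree this is unavoidable, since a positive fraction of the nodes is isolated in both layers. The scale-free and Watts--Strogatz ensembles of Ref.~\cite{panahi} are not treated here. Finally, the theorems bound the couplings that a constant change of node coordinates must discard. They do not prevent a mean-field theory \cite{delgenio} from predicting a particular Lyapunov exponent well.

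What, then, makes a stability problem reducible? Structure in the individual layers or clusters is not enough. A ring has $2n$ symmetries, and two aligned rings are diagonalized by the same Fourier transform. Once the nodes of one ring are relabeled at random, Theorem~\ref{thm:main} places the pair at a fixed distance from every pair with a reducible transverse block. Theorem~\ref{thm:cluster} shows the same for two ring-shaped clusters joined by a random matching. For networks without resonant nodes, any gain from SBD, exact or approximate, must therefore come from an atypical alignment of their parts.

\end{document}
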